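\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Symplectic Applicability of Lagrangian Submanifolds\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
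We study to what extent a Lagrangian immersion in affine symplectic $2n$-space is determined by its cubic form. If the domain is simply connected and the Gauss map is an immersion, the congruence classes with the same cubic form make up a vector space, which is nonzero exactly when the Gauss map is isothermic. We determine the cubic forms that force rigidity; for $n\ge3$ they are generic. If the cubic form has nonzero Hessian and there are no umbilics, the vector space has dimension at most $\lfloor n/2\rfloor$. Examples show that this bound is sharp and that both hypotheses are needed.

\medskip\noindent
\emph{Key words:} Lagrangian submanifolds; affine symplectic geometry; cubic form; applicability; isothermic submanifolds

\noindent
\emph{Mathematics Subject Classification:} 53A15; 53A55; 53C24; 53D12
\end{abstract}

\section{Introduction}

The lowest order invariant of a Lagrangian submanifold under the affine symplectic group is a cubic differential form (cf.\ McKay \cite{MK}). Whether this form determines the submanifold is the symplectic counterpart of the problem of projective applicability of Fubini and Cartan \cite{Ca}. Musso and Nicolodi \cite{MN} answered the question for simply connected \emph{elliptic surfaces} in $\R^4$. By their main theorem, such a surface shares its cubic form with a noncongruent one if and only if its Hopf differential is pointwise linearly dependent, over the reals, with a nonzero holomorphic quadratic differential. They also observed that the Gauss map is then isothermic away from the umbilics. Related problems have been studied for Lagrangian surfaces in complex space forms \cite{HMW} and for Legendrian surfaces in projective five-space \cite{Wa}. For the affine symplectic group we know of no corresponding result on hyperbolic or parabolic surfaces, or in higher dimension. This paper treats all dimensions and all of these types together.

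Let $f:M\to\R^{2n}$ be a Lagrangian immersion with cubic form $C$. As in \cite{MN}, $f$ is of \emph{general type} if its Gauss map is an immersion, and is \emph{applicable} if some noncongruent Lagrangian immersion of $M$ has the same cubic form. The discussion is governed by the polar quadrics $C(X,\cdot,\cdot)$. In Section~\ref{s:pre} we collect the facts about them that we need, and we extend the notions of Hopf differential and umbilic point to all dimensions.

In Section~\ref{s:linear} we show that the problem is linear. For $f$ of general type and $M$ simply connected, Theorem~\ref{thm:main} identifies the congruence classes of immersions with cubic form $C$ with a vector space $\cD(f)$ of closed 1-forms. These are the forms by which Burstall, Donaldson, Pedit and Pinkall \cite{BDPP} define isothermic submanifolds of a symmetric $R$-space, here the Lagrangian Grassmannian. The flat connections attached to such forms are taken from \cite{BDPP}. What we add is that they deform $f$ without changing $C$, and that \emph{every} immersion with the same cubic form arises in this way.

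In Section~\ref{s:app} we determine the size of $\cD(f)$. Theorem~\ref{thm:rigid} says exactly which cubic forms force rigidity: those for which no nonzero quintic has all its third derivatives among the polar quadrics. If the Hessian of the cubic is not identically zero, this means that no complex polar has rank one. For $n\ge3$ a generic cubic form has this property, whereas for $n=2$ none does. Theorem~\ref{thm:bound} proves that
\[
 \dim\cD(f)\le\lfloor n/2\rfloor
\]
if the Hessian of $C$ is nowhere identically zero and $f$ has no umbilics. For $n=2$ this is the one-parameter family of \cite{MN}. For a class of cubic forms that includes all nonsingular ones, Theorem~\ref{thm:eq} gives the equations of $\cD(f)$ explicitly, and Theorem~\ref{thm:gap} shows that on a dense open set the local number of parameters is either at most $n/2$ or infinite. Theorem~\ref{thm:surf} specializes to elliptic, hyperbolic, parabolic and special surfaces. Its elliptic case is the theorem of Musso and Nicolodi.

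Section~\ref{s:ex} contains examples. They attain the bound for every $n$, and they show that for cubic forms with vanishing Hessian the number of parameters can be finite and yet grow faster than any power of $n$.

Two local questions are not settled here for $n\ge3$. We do not treat immersions whose Gauss map is everywhere singular. Nor do we know whether the alternative of Theorem~\ref{thm:gap} extends to all cubic forms with nonzero Hessian; only the totally umbilic case with a singular cubic form is in doubt.

\section{Preliminaries}\label{s:pre}

\subsection{The cubic form}

Let $V=\R^n\times\R^n$, with the symplectic form $\Omega((y,\xi),(z,\zeta))=y\T\zeta-\xi\T z$. Throughout, $M$ is a connected manifold of dimension $n\ge2$ and $f:M\to V$ is a smooth Lagrangian immersion. Its Gauss map is $q\mapsto T_q=df(T_qM)$. In local coordinates, with subscripts on $f$ denoting partial derivatives, put
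\[
 C_{ijk}=\Omega(f_k,f_{ij}).
\]
Since $\Omega(f_j,f_k)=0$, this is a totally symmetric tensor, the \emph{cubic form} $C$ of $f$. We write $C(X)$ for the \emph{polar} $C(X,\cdot,\cdot)$, and regard it either as a quadratic form or as a map $T_qM\to T_q^*M$. All tensors are extended multilinearly to complex vectors.

Near any point, after a linear symplectic transformation, $f$ has the form $f(x)=(x,\nabla S(x))$. We call this a \emph{graph chart}. Let $H$ be the Hessian matrix of $S$, and let $H_v$, $H_{vw}$ be its derivatives along constant vectors $v$, $w$. Then $H$ represents the Gauss map, $C$ is the third derivative of $S$, and $C(v)=H_v$. The following conditions are therefore equivalent: the Gauss map is an immersion; $C(X)\ne0$ for all $X\ne0$; the vectors $f_i$, $f_{ij}$ span $V$ at each point.

\begin{definition}
If these conditions hold, $f$ is of \emph{general type}. Two immersions of $M$ are \emph{congruent} if they differ by an affine symplectic transformation of $V$. We call $f$ \emph{rigid} if every Lagrangian immersion of $M$ with cubic form $C$ is congruent to $f$, and \emph{applicable} otherwise.
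\end{definition}

For an elliptic surface, the second order frames of \cite[Section~3]{MN} give $C=\operatorname{Re}\mathcal F$, where $\mathcal F$ is the Fubini cubic form. So the definition agrees with the one used there.

\subsection{Polar quadrics}

\begin{definition}
A cubic form $c$ on $\R^n$ is \emph{concise} if $c(X)\ne0$ for all $X\ne0$. It is \emph{regular} if $c(e)$ is nondegenerate for some $e$, that is, if its Hessian determinant is not identically zero. A complex vector $X$ is \emph{principal} if $c(X)=\ell^2$ for a nonzero complex linear form $\ell$. The form $c$ is \emph{semisimple} if it is regular and $c(X,X,X)\ne0$ for every principal vector $X$.
\end{definition}

Regular forms are concise. For $n\le4$ the converse holds, by the theorem of Gordan and Noether \cite{GN} that a form in at most four variables with vanishing Hessian is a cone. If $c$ is regular, we fix a real $e$ such that $g=c(e)$ is invertible and set
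\begin{equation}\label{A}
 A_v=g^{-1}c(v),\qquad\text{so that}\qquad A_e=I,\qquad A_v\T ge=gv.
\end{equation}

\begin{lemma}\label{lem:eig}
Let $c$ be regular. The principal vectors are the common eigenvectors of the $A_v$. If $X\neq0$ and $A_vX=\ell(v)X$ for all $v$, then $gX$ and $c(X)$ are nonzero multiples of $\ell$ and $\ell^2$, respectively.
\end{lemma}

\begin{proof}
The equation $A_vX=\ell(v)X$ reads $c(X)v=\ell(v)gX$. As $gX\ne0$, $\ell(e)=1$ and $c(X)$ is symmetric, $gX$ is a nonzero multiple of $\ell$, and the last claim follows. Conversely, if $c(X)=m^2\neq0$, then $gX=m(e)m$. So $m(e)\ne0$ and $A_vX=(m(v)/m(e))X$.
\end{proof}

\begin{lemma}\label{lem:ss}
{\rm(a)} The form $c$ is semisimple if it has a definite real polar. It is also semisimple if it is nonsingular, that is, if $c(X,X,\cdot)\ne0$ for all complex $X\ne0$.

{\rm(b)} If $c$ is semisimple, it has $k\le n$ principal directions, where $k=0$ is allowed. They are spanned by vectors $X_1,\dots,X_k$ with $c(X_i)=(\omega^i)^2$ and $\omega^i(X_j)=\delta^i_j$. With $N=\bigcap_i\ker\omega^i$ we have
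\[
 \C^n=\C X_1\oplus\dots\oplus\C X_k\oplus N,\qquad c=(\omega^1)^3+\dots+(\omega^k)^3+c',
\]
where $c'$ is a concise cubic form on $N$.

{\rm(c)} The set of points where the cubic form of $f$ is semisimple is open. On a dense open subset of it $k$ is locally constant, and there the $X_i$ and $\omega^i$ can locally be chosen smooth.
\end{lemma}

\begin{proof}
(a) If $g$ is definite, the $A_v$ are self-adjoint for $g$. Then the form $\ell$ of Lemma~\ref{lem:eig} is real, $X$ is a multiple of $g^{-1}\ell$, and $\ell(X)\ne0$. If $c$ is nonsingular, the homogeneous map $X\mapsto c(X,X,\cdot)$ is finite, so its differential $2c(X)$ is generically invertible. Moreover, $c(X)=\ell^2$ gives $\ell(X)\ell=c(X,X,\cdot)\ne0$.

(b) Normalize principal vectors by $c(X_i,X_i,X_i)=1$ and put $\omega^i=c(X_i,X_i,\cdot)$. For two distinct directions, $\omega^i(X_j)\omega^i=c(X_i,X_j,\cdot)=\omega^j(X_i)\omega^j$. By conciseness $\omega^i$ and $\omega^j$ are not proportional, so $\omega^i(X_j)=0$. The splitting follows because $c(X_i,v,\cdot)=0$ for $v\in\ker\omega^i$.

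(c) At a semisimple point $q$, the matrix $A_{X_i}$ is a nonzero multiple of the projection onto $\C X_i$ along $\ker\omega^i$. Its simple eigenline $\C X_i$ extends to a smooth eigenline field near $q$, the subscript $X_i$ being kept constant. A limit of common eigenvectors is a common eigenvector. By compactness of projective space, every principal direction near $q$ therefore belongs to one of these $k$ line fields. So semisimplicity is open and $k$ is upper semicontinuous, which gives the claim.
\end{proof}

\subsection{Hopf forms and umbilics}

Let $X$ be a principal vector at $q\in M$, with $C(X)=\ell^2$. The function $\Omega(df_q(X),f)$ has a critical point at $q$, with Hessian $\ell^2$. The restriction of its third derivative to the kernel of the Hessian is thus independent of the coordinates.

\begin{definition}
This cubic form on $\ker\ell$ is the \emph{Hopf form} $\cH_X$. The point $q$ is \emph{umbilic} if $\cH_X=0$ for some principal vector $X$ at $q$.
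\end{definition}

In a graph chart, $\cH_X(v,w,z)=S^{(4)}(X,v,w,z)$ for $v,w,z\in\ker\ell$. If $X$ is a smooth field of principal vectors, differentiation of $C(X)=\ell^2$ gives
\begin{equation}\label{hopf}
 \cH_X(v,w,z)=-C(\partial_vX,w,z)=-\tfrac12(\mathcal L_XC)(v,w,z),\qquad v,w,z\in\ker\ell,
\end{equation}
where $\mathcal L$ is the Lie derivative.

\section{Lagrangian immersions with the same cubic form}\label{s:linear}

\subsection{The deformation space}

Let $\mathfrak n_q=\{b\in\mathfrak{sp}(V): bT_q=0\}$. Every $b\in\mathfrak n_q$ maps $V$ into $T_q$, so the product of any two elements of $\mathfrak n_q$ is zero.

\begin{definition}
The \emph{deformation space} $\cD(f)$ is the vector space of closed $\mathfrak{sp}(V)$-valued 1-forms $\eta$ on $M$ that take values in $\mathfrak n_q$ at each point $q$.
\end{definition}

The condition $\cD(f)\ne0$ says that the Gauss map is \emph{isothermic} in the sense of \cite[Definition~3.1]{BDPP}.

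\begin{theorem}\label{thm:main}
Let $f$ be of general type.
\begin{enumerate}
\item[\rm(a)] If $\tilde f$ is a Lagrangian immersion of $M$ with the same cubic form, there is a unique smooth $\Phi:M\to\mathrm{Sp}(V)$ with $\Phi f_i=\tilde f_i$ and $\Phi f_{ij}=\tilde f_{ij}$. The form $\eta=\Phi^{-1}d\Phi$ lies in $\cD(f)$.
\item[\rm(b)] The assignment $\tilde f\mapsto\eta$ is an injection from the set of congruence classes of such immersions into $\cD(f)$, and it sends the class of $f$ to $0$.
\item[\rm(c)] If $M$ is simply connected, this injection is a bijection. In particular, $f$ is applicable if and only if its Gauss map is isothermic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $G_{ij,kl}=\Omega(f_{ij},f_{kl})$. Differentiating $C_{jkl}=\Omega(f_j,f_{kl})$ along $i$, and $C_{jil}=\Omega(f_j,f_{il})$ along $k$, we obtain
\[
 \partial_iC_{jkl}-\partial_kC_{ijl}=G_{ij,kl}-G_{jk,il}.
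\]
In the same way, $\partial_jC_{ikl}-\partial_lC_{ijk}=G_{ij,kl}-G_{il,jk}$. Since $\Omega$ is skew, the sum of the two equations is
\[
 2G_{ij,kl}=\partial_iC_{jkl}+\partial_jC_{ikl}-\partial_kC_{ijl}-\partial_lC_{ijk}.
\]
Thus $C$ determines all the symplectic products of the vectors $f_i$, $f_{ij}$. The families $\{f_i,f_{ij}\}$ and $\{\tilde f_i,\tilde f_{ij}\}$ both span $V$ and have the same products. As $\Omega$ is nondegenerate, they satisfy the same linear relations. So there is a unique linear map $\Phi$ taking the first family to the second, and it is symplectic, smooth and independent of the coordinates. Differentiating $\Phi f_i=\tilde f_i$ gives $(d\Phi)f_i=0$. Hence $\eta$ has values in $\mathfrak n$, and $d\eta=-\eta\wedge\eta=0$.

(b) Two immersions give the same $\eta$ if and only if their maps $\Phi$ differ by a constant left factor. Since $d\tilde f=\Phi\,df$ and $\Phi$ is unique, this happens if and only if they are congruent.

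(c) Given $\eta\in\cD(f)$, consider the form
\[
 \Theta=\begin{pmatrix}0&0\\ df&\eta\end{pmatrix},
\]
with values in the affine symplectic Lie algebra. Since $d\eta$, $\eta\wedge\eta$ and $\eta\wedge df$ all vanish, $d\Theta+\Theta\wedge\Theta=0$. By the Cartan--Darboux theorem there are maps $\Phi:M\to\mathrm{Sp}(V)$ and $f^\eta:M\to V$ with $d\Phi=\Phi\eta$ and $df^\eta=\Phi\,df$. As $\eta$ annihilates the $f_i$, we also have $f^\eta_{ij}=\Phi f_{ij}$. So $f^\eta$ is a Lagrangian immersion with cubic form $C$, and its class is sent to $\eta$.
\end{proof}

\begin{remark}
For arbitrary $M$, the image in (b) consists of those $\eta$ for which $\Theta$ has trivial holonomy. The Gauss maps of the immersions $f^{\lambda\eta}$, $\lambda\in\R$, are the $T$-transforms of \cite{BDPP}. The construction of $f^\eta$ does not require general type, but the theorem does: all immersions into a Lagrangian plane have $C=0$, and all $f^\eta$ are then congruent to $f$.
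\end{remark}

\subsection{Local form of the equations}

In a graph chart, $\mathfrak n$ consists of the matrices
\[
 \begin{pmatrix}-BH&B\\-HBH&HB\end{pmatrix},\qquad B=B\T.
\]
Hence $\eta$ is given by a 1-form $B$ with values in the symmetric matrices, and $d\eta=0$ is equivalent to
\begin{equation}\label{local}
 dB=0,\qquad B\wedge dH=0.
\end{equation}
The second equation is algebraic. It says that $B$ lies at each point in $\cA(C)$, where
\[
 \cA(c)=\{B\in\Hom(\R^n,S^2\R^n): B(v)c(w)=B(w)c(v)\ \text{for all }v,w\}.
\]
Let $\cJ(c)$ be the space of quintic forms all of whose third partial derivatives are polars of $c$. This is the third prolongation of the space of polars. (The first prolongation governs decompositions of $c$ into sums of forms in separate variables; cf.\ \cite{BBKT}.)

\begin{proposition}\label{prop:alg}
{\rm(a)} If $c$ is concise, then $\cA(c)\cong\cJ(c)$.

{\rm(b)} If $c$ is regular and $B\in\cA(c)$, then $B(v)=A_vP$, where $P=B(e)$ satisfies
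\begin{equation}\label{P}
 P=P\T,\qquad A_vP=PA_v\T,\qquad [A_v,A_w]P=0.
\end{equation}
The image of any nonzero complex solution of \eqref{P} contains a principal vector.

{\rm(c)} If $c$ is regular, then $\cA(c)\ne0$ if and only if $c$ has a principal vector.
\end{proposition}

\begin{proof}
(a) For $B\in\Hom(\R^n,S^2\R^n)$ put
\[
 R(v,w,w',z,z')=B(v)\big(c(w,w',\cdot),\,c(z,z',\cdot)\big).
\]
By conciseness the covectors $c(w,w',\cdot)$ span $\R^{n*}$. So $R$ determines $B$, and $B\in\cA(c)$ if and only if $R$ is symmetric in $v$ and $w$. In view of its other symmetries, $R$ is then totally symmetric. Each $R(v,w,w',\cdot,\cdot)$ is a polar, so $R\in\cJ(c)$. Conversely, let $R\in\cJ(c)$, and let $J\cong\R^n$ be the space of polars. The contraction of $R$ with $v$ is a symmetric element of $S^2\R^{n*}\otimes J$. It therefore lies in $S^2J\cong S^2\R^n$, and this defines $B(v)$.

(b) The equation with $w=e$ gives $B(v)=PA_v\T$, and this equals $A_vP$ because it is symmetric. The general equation then reads $P[A_v\T,A_w\T]g=0$, whose transpose gives the last condition in \eqref{P}. By \eqref{P}, the $A_v$ preserve the image of $P$ and commute on it. So they have a common eigenvector there, and Lemma~\ref{lem:eig} applies.

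(c) Necessity follows from (b). If $c(X)=\ell^2$, then $B(v)=\ell(v)XX\T$ satisfies $B(v)c(w)=\ell(v)\ell(w)X\ell\T$. Its real and imaginary parts thus lie in $\cA(c)$.
\end{proof}

\section{Symplectic applicability}\label{s:app}

\subsection{Cubic forms that force rigidity}

\begin{theorem}\label{thm:rigid}
{\rm(a)} Let $f$ be of general type. If $\cJ(C_q)=0$ for all $q$ in a dense subset of $M$, then $f$ is rigid. This is the case if, on a dense subset, $C$ is regular and has no complex polar of rank one.

{\rm(b)} Let $c$ be concise and let $f_c(x)=(x,\frac12c(x,x,\cdot))$, so that $f_c$ has cubic form $c$ at every point of $\R^n$. Then
\[
 \cD(f_c)\cong\{\rho\in C^\infty(\R^n):\nabla^5\rho\text{ has values in }\cJ(c)\}\big/\{\text{polynomials of degree}\le4\}.
\]
In particular, $f_c$ is applicable whenever $\cJ(c)\ne0$.
\end{theorem}

\begin{proof}
(a) By \eqref{local} and Proposition~\ref{prop:alg}, every $\eta\in\cD(f)$ vanishes on a dense set. So $\cD(f)=0$, and Theorem~\ref{thm:main}(b) applies.

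(b) The solutions of $B\wedge dH=0$ correspond to maps $R:\R^n\to\cJ(c)$. The equation $dB=0$ says that $\nabla R$ is totally symmetric, that is, $R=\nabla^5\rho$ for some $\rho$. Now take $\rho$ to be a nonzero element of $\cJ(c)$ and use Theorem~\ref{thm:main}(c).
\end{proof}

The regular forms without principal vectors make up a Zariski open set. For $n\ge3$ it is nonempty, by Section~\ref{ss:rot}. For compact analytic immersions, no hypothesis on the Gauss map is needed.

\begin{corollary}\label{cor:an}
Let $f$ and $\tilde f$ be noncongruent real-analytic Lagrangian immersions of $M$ with the same cubic form $C$. Suppose that $M$ is compact without boundary, or that $C$ is regular at one point. Then at every point there is a complex vector $X\neq0$ with $\operatorname{rank}C(X)\le1$.
\end{corollary}

\begin{proof}
If $M$ is compact, let $q$ maximize the Euclidean norm of $f$ (cf.\ the extreme points of \cite{MK}). The linear form $\langle f(q),\cdot\rangle$ vanishes on $T_q$, so it equals $\Omega(df_q(X),\cdot)$ for some $X$. The Hessian of $|f|^2/2$ at $q$ is $|df|^2+C(X)\le0$, and hence $C(X)$ is definite.

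In either case, $C$ is regular on a dense open set, by analyticity. There Theorem~\ref{thm:main} provides $\eta$. It cannot vanish on an open set, since $f$ and $\tilde f$ would then be congruent. By Proposition~\ref{prop:alg}, principal vectors exist at a dense set of points. The conclusion follows by passing to limits of directions.
\end{proof}

\subsection{The number of parameters}

\begin{theorem}\label{thm:bound}
Suppose that $C$ is regular at every point and that $f$ has no umbilics. Then an element of $\cD(f)$ is determined by its value at one point, and
\[
 \dim\cD(f)\le\lfloor n/2\rfloor.
\]
Equality occurs for every $n\ge2$.
\end{theorem}

\begin{proof}
Work in a graph chart with a constant vector $e$ such that $g=H_e$ is invertible. Define $A_v$ by \eqref{A}, and denote $\partial_e$ by a dot. Let $B$ solve \eqref{local}, so that $B(v)=A_vP$ with $P=B(e)$. From $dB=0$ we get
\begin{equation}\label{evol}
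 \partial_vP=\partial_e(A_vP)=\dot A_vP+A_v\dot P.
\end{equation}
Consequently
\[
 \partial_v(A_wP)=\Gamma_{vw}P+\partial_e(A_wA_vP),\qquad\text{where}\quad\Gamma_{vw}=\partial_vA_w-\dot A_wA_v.
\]
By \eqref{P}, both $A_wP$ and $A_wA_vP$ are symmetric. Hence
\begin{equation}\label{Gamma}
 \Gamma_{vw}P=P\,\Gamma_{vw}\T.
\end{equation}
At a given point, let $\cN$ be the space of complex matrices $P$ that satisfy \eqref{P} and \eqref{Gamma}. The image of each $P\in\cN$ is invariant under the $A_v$ and the $\Gamma_{vw}$.

\smallskip
\emph{Step 1. The $A_v$ and the $\Gamma_{vw}$ have no common eigenvector.}
Suppose that $X$ is one, with $A_vX=\ell(v)X$. By Lemma~\ref{lem:eig}, $X$ is principal and $gX$ is a multiple of $\ell$. For $v,w\in\ker\ell$ we have $A_vX=A_wX=0$, so
\[
 \Gamma_{vw}X=(\partial_vA_w)X=g^{-1}H_{vw}X.
\]
As this is a multiple of $X$, the covector $H_{vw}X$ is a multiple of $\ell$. Thus $\cH_X=0$, contrary to the hypothesis.

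\smallskip
\emph{Step 2. We have $\dim\cN\le n/2$.}
Consider the free associative algebra with one generator for each $A_v$ and each $\Gamma_{vw}$, where $v$, $w$ run over a basis. Let $E$ be $\C^n$ with the generators acting by these matrices, and let $E'$ be $\C^n$ with the generators acting by their transposes. Every $P\in\cN$ is a homomorphism $E'\to E$. The sum $W$ of the images is a submodule on which the $A_v$ commute, and $\cN\subset\Hom(E',W)$.

Let $\Sigma$ be a simple module with $\Hom(\Sigma,W)\ne0$. It embeds in $W$, so $\dim\Sigma\ge2$ by Step~1, and it contains a common eigenvector $s$ of the $A_v$, with eigenvalues $\ell(v)$, say. A homomorphism $\Sigma\to W$ is determined by the image of $s$. By Lemma~\ref{lem:eig}, this image lies on the line through $g^{-1}\ell$. So $\dim\Hom(\Sigma,W)=1$. Since $\Hom(\cdot,W)$ is left exact, $\dim\Hom(E',W)$ is at most the number of composition factors of $E'$ of dimension $\ge2$. This number is at most $n/2$.

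\smallskip
\emph{Step 3. If $A_vY\in\cN$ for all $v$, then $Y=0$.}
We have $Y=A_eY\in\cN$. If $Y\ne0$, its image contains a common eigenvector $X$ of the $A_v$, with eigenvalues $\ell(v)$. Write $X=Ygz$ with $z$ complex, and put $Y'=A_zY\in\cN$. By \eqref{A} and \eqref{P},
\[
 Y'ge=YA_z\T ge=X,\qquad Y'gv=Y'A_v\T ge=A_vY'ge=\ell(v)X.
\]
The image of $Y'$ is therefore the line $\C X$, and this line is invariant under the $\Gamma_{vw}$. This contradicts Step~1.

\smallskip
\emph{Step 4.}
Write \eqref{P} and \eqref{Gamma} as $\Lambda(P)=0$, where $\Lambda$ is a linear map on $n\times n$ matrices that depends smoothly on the point. Differentiating and using \eqref{evol}, we find
\[
 \Lambda(A_v\dot P)=-(\partial_v\Lambda)(P)-\Lambda(\dot A_vP).
\]
By Step~3 the map $Y\mapsto(\Lambda(A_vY))_v$ is injective, so it has a smooth left inverse. Thus $\dot P$, and by \eqref{evol} all of $dP$, is a linear function of $P$ with smooth coefficients. It follows that the zero set of any $\eta\in\cD(f)$ is open as well as closed. Evaluation at a point therefore embeds $\cD(f)\otimes\C$ in $\cN$, and Step~2 gives the bound. The examples with equality are in Section~\ref{ss:sharp}.
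\end{proof}

\subsection{The differential equations in the semisimple case}

Suppose that $C$ is semisimple, with a constant number $k$ of principal directions. Locally choose smooth $X_i$, $\omega^i$ and $N$ as in Lemma~\ref{lem:ss}. Put $\cH_i=\cH_{X_i}$, and $h_{ij}=\cH_i(X_j,X_j,X_j)$ for $i\ne j$.

\begin{theorem}\label{thm:eq}
The map $B\mapsto\cQ$, where $\cQ(v,w)=\operatorname{tr}(B(v)C(w))$, identifies $\cD(f)$ with the space of real quadratic differentials $\cQ=\sum_ia_i(\omega^i)^2$ such that
\begin{equation}\label{eqs}
 da_i\wedge\omega^i+2a_i\,d\omega^i=0,\qquad a_ih_{ij}=a_jh_{ji}\quad(i\ne j),\qquad a_i\,\cH_i|_N=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be a complex solution of \eqref{P}. Each $A_{X_i}$ is a nonzero multiple of the projection onto $\C X_i$ along $\ker\omega^i$. So $A_{X_i}P=PA_{X_i}\T$ forces $P=\sum_ip_iX_iX_i\T+P'$ with $P'\in S^2N$. The matrix $P'$ again solves \eqref{P}. As $N$ contains no principal vector, $P'=0$. By Proposition~\ref{prop:alg} and its proof, the complex solutions of $B\wedge dH=0$ are thus the forms
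\[
 B=\sum_ia_i\,\omega^i\,X_iX_i\T.
\]
For these, $\cQ=\sum_ia_i(\omega^i)^2$. The map $B\mapsto\cQ$ is injective and commutes with conjugation.

In a graph chart write $dX_i=\sum_j\alpha_i^jX_j+\nu_i$, where $\nu_i$ has values in $N$. Then $dB=0$ is equivalent to
\begin{equation}\label{comp}
 d(a_i\omega^i)+2a_i\alpha_i^i\wedge\omega^i=0,\quad
 a_i\alpha_i^j\wedge\omega^i+a_j\alpha_j^i\wedge\omega^j=0\ \ (i\ne j),\quad
 a_i\nu_i\wedge\omega^i=0.
\end{equation}
We compare these with \eqref{eqs}, one at a time.

Differentiate $C(X_i,w,z)=\omega^i(w)\omega^i(z)$ along $v$ and then put $z=X_i$. Since $(\partial_v\omega^i)(X_i)=-\alpha_i^i(v)$, the result is
\[
 (\partial_v\omega^i)(w)=S^{(4)}(v,w,X_i,X_i)+2\alpha_i^i(v)\omega^i(w).
\]
So $d\omega^i=2\alpha_i^i\wedge\omega^i$, and the first equations of \eqref{comp} and \eqref{eqs} agree.

For $j\ne i$ and $v,w\in\ker\omega^i$, formula \eqref{hopf} gives $\cH_i(v,w,X_j)=-\alpha_i^j(v)\omega^j(w)$. By symmetry in $v$ and $w$, we get $\alpha_i^j=-h_{ij}\omega^j$ on $\ker\omega^i$. The second equation of \eqref{comp} becomes $(a_ih_{ij}-a_jh_{ji})\,\omega^i\wedge\omega^j=0$.

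The same formula shows that $\cH_i(X_j,w,z)=0$ for $w,z\in N$. Moreover, \eqref{hopf} gives $c'(\nu_i(v),w,z)=-\cH_i(v,w,z)$ for $v\in\ker\omega^i$ and $w,z\in N$. As $c'$ is concise, $\nu_i\wedge\omega^i=0$ if and only if $\cH_i|_N=0$.
\end{proof}

Suppose in particular that $C=\sum_{i=1}^nc_i\,du_i^3$ in local coordinates $u_i$, which may include complex conjugate pairs. Then $\omega^i=c_i^{1/3}du_i$, and \eqref{hopf} gives $h_{ij}=-\frac12c_i^{-1/3}c_j^{-1}\partial_ic_j$. The system \eqref{eqs} becomes
\begin{equation}\label{egorov}
 \cQ=\sum_iU_i(u_i)\,du_i^2,\qquad U_i\,\partial_ic_j=U_j\,\partial_jc_i,
\end{equation}
with $U_i$ holomorphic if $u_i$ is complex. Where no $U_i$ vanishes, this says that $\sum_i(c_i/U_i)\,du_i$ is closed. This is the classical condition of Darboux and Egorov, familiar from flat Lagrangian submanifolds of $\C^n$ (cf.\ \cite{TW}).

\subsection{Totally umbilic immersions}

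\begin{lemma}\label{lem:inf}
In a graph chart, let $X$ be a smooth field of principal vectors, with $C(X)=\ell^2$. Suppose that $\partial_vX\in\C X$ for all $v\in\ker\ell$. Then $\dim\cD(f|_U)=\infty$ for every sufficiently small neighborhood $U$ of any point.
\end{lemma}

\begin{proof}
Rescale $X$ so that one of its components is $1$. Then $dX\wedge\ell=0$, and $\partial_v(HX)=H\partial_vX+\ell(v)\ell$. So the differentials of the components of $(X,HX)$ are multiples of $\ell$, and they do not all vanish at the given point. Let $u$ be a component with $du\ne0$. The forms $B=u^mXX\T du$, $m\ge0$, are closed. They satisfy $B\wedge dH=0$, as in the proof of Proposition~\ref{prop:alg}(c). They are linearly independent because $u$ takes infinitely many values.
\end{proof}

\begin{theorem}\label{thm:gap}
Suppose that $C$ is semisimple, for instance nonsingular, at every point. Then each point of a dense open subset of $M$ has arbitrarily small connected neighborhoods $U$ for which one of the following holds:
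\begin{enumerate}
\item[\rm(a)] $U$ contains no umbilics, and $\dim\cD(f|_U)\le\lfloor n/2\rfloor$;
\item[\rm(b)] $U$ consists of umbilics, and $\dim\cD(f|_U)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restrict to the dense open set of Lemma~\ref{lem:ss}(c), and discard the boundaries of the closed sets $\{\cH_i=0\}$. Near a remaining point, either there are no umbilics and Theorem~\ref{thm:bound} applies, or some $\cH_i$ vanishes identically. In the second case let $v\in\ker\omega^i$, and let $Y$ be the component of $\partial_vX_i$ in $\ker\omega^i$. By \eqref{hopf}, $C(Y)$ vanishes on $\ker\omega^i\times\ker\omega^i$. Also $C(Y,X_i,\cdot)=0$. Hence $C(Y)=0$ and $Y=0$, so Lemma~\ref{lem:inf} applies.
\end{proof}

\subsection{Surfaces}

For $n=2$, the conformal structure of the Lagrangian Grassmannian pulls back to $-\det C(v)$. A surface of general type is thus \emph{elliptic}, \emph{hyperbolic} or \emph{parabolic} in the sense of \cite{MN} according as $C$ has three distinct real roots, a pair of nonreal roots, or a double root. It is of \emph{special type} if the Gauss map has constant rank one. In the first two cases we can write $C=c_1du_1^3+c_2du_2^3$ locally. The $u_i$ are real in the hyperbolic case, and $u_2=\bar u_1$ in the elliptic case, by the existence of isothermal coordinates. Surfaces of general type on which the three cases alternate are covered by Theorem~\ref{thm:main}.

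\begin{theorem}\label{thm:surf}
{\rm(a)} A simply connected elliptic or hyperbolic Lagrangian surface is applicable if and only if it carries a nonzero real quadratic differential of the local form $U_1(u_1)du_1^2+U_2(u_2)du_2^2$ with $U_1\partial_1c_2=U_2\partial_2c_1$.

{\rm(b)} Every parabolic Lagrangian surface, and every Lagrangian surface of special type, is locally applicable in infinitely many parameters.
\end{theorem}

\begin{proof}
Part (a) follows from Theorems~\ref{thm:main} and~\ref{thm:eq} and from \eqref{egorov}.

In the parabolic case let $X$ be a local vector field along the double root. Then $C(X,X,\cdot)=0$ and $C(X)=\ell^2$, with $\ker\ell=\C X$. Differentiating $C(X,X,X)=0$ gives $S^{(4)}(X,X,X,\cdot)=0$. Differentiating $C(X,X,w)=0$ along $X$ then gives $\ell(\partial_XX)=0$. So Lemma~\ref{lem:inf} and Theorem~\ref{thm:main} apply.

In the special case, $H$ is locally a function of a single function $u$ with $du\ne0$. By symmetry, $C$ is a nonzero multiple of $du^3$. Choose a constant vector $X$ with $du(X)\ne0$. For any function $\varphi$, the form $B=\varphi(u)XX\T du$ solves \eqref{local}. Let $\eta_\varphi$ be the corresponding element of $\cD(f)$. The construction in Theorem~\ref{thm:main}(c) gives $\Phi_\varphi$ and an immersion with cubic form $C$.

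Suppose that the immersions obtained from $\varphi$ and $\psi$ are congruent; we may take them to be equal. Then $\Phi_\varphi^{-1}\Phi_\psi$ fixes all $f_i$ and $f_{ij}$. It therefore has the form $I+b$, where $b\in\mathfrak n$ has upper right block $\lambda KK\T$, with $K$ spanning $\ker du$. Differentiation gives $db=\eta_\psi-\eta_\varphi$, and hence $(\psi-\varphi)XX\T du=d(\lambda KK\T)$. Evaluate both matrices on a nonzero covector that annihilates $K$ at a given point. The right side gives zero, so $\psi=\varphi$.
\end{proof}

\begin{remark}
In the notation of \cite{MN}, an elliptic surface has $u_1=z$, $c_1=t^2/2$ and $t_{\bar z}=h\bar t$. So $\partial_2c_1=|t|^2h$, and our umbilics are the zeros of $h$. The equation in (a) says that $U_1\bar h$ is real, which is the criterion $\cH\wedge_{\R}\cQ=0$ of \cite{MN}.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{Rigid immersions}\label{ss:rot}

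Let $n\ge3$, and let $(\gamma_1,\gamma_2)$ be a plane curve with $b=\gamma_1\gamma_2'-\gamma_2\gamma_1'\ne0$. The Lagrangian immersion $f(s,y)=(\gamma_1(s)y,\gamma_2(s)y)$, $y\in S^{n-1}$, has cubic form
\[
 C=a\,ds^3+3b\,ds\,|dy|^2,\qquad a=\gamma_1'\gamma_2''-\gamma_2'\gamma_1''.
\]
The polar of $\lambda\partial_s+v$ is $\lambda(a\,ds^2+b|dy|^2)+2b\,ds\,(v\cdot dy)$, and it is generically nondegenerate. Its rank is at least $n-1$ if $\lambda\ne0$, and is $2$ if $\lambda=0\ne v$. So $C$ is regular and has no principal vectors, and $f$ is rigid. By Corollary~\ref{cor:an}, the Whitney sphere of dimension $n\ge3$, which has this form on an open set, is determined by its cubic form among analytic immersions.

\subsection{Sharpness of the bound}\label{ss:sharp}

The following construction is a classical Ribaucour-type transformation of the trivial Egorov net. Let $r\ge2$, and let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\R^r$. For $u\in\R^r$ with positive entries, put $\sigma=\frac13\sum_iu_i^3$ and $m=\frac12\sum_iu_i^2\epsilon_i$, and define
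\begin{gather*}
 H=\operatorname{diag}(u_i)-\frac{mm\T}{\sigma},\qquad F=-\operatorname{diag}(1/u_i)-\frac{uu\T}{\sigma},\\
 \theta_i=\epsilon_i-\frac{u_i}{\sigma}\,m,\qquad Y_i=\epsilon_i-\frac{u_i^2}{\sigma}\,u.
\end{gather*}
Using $m\T u=\frac32\sigma$, and writing $\partial_i=\partial/\partial u_i$, one checks that
\[
 \theta_i\T Y_j=\delta_{ij},\qquad \partial_iH=\theta_i\theta_i\T,\qquad \partial_iF=u_i^{-2}Y_iY_i\T,\qquad
 \partial_jY_i=-\frac{u_i^2}{\sigma}Y_j\quad(j\ne i).
\]
In particular $dF\wedge dH=0$ and $dH\wedge dF=0$.

Choose a constant vector $\xi$ with all $\lambda_i=u_i^{-2}Y_i\T\xi$ nonzero on a small ball, and put $x=F\xi$. Then $\partial_ix=\lambda_iY_i$, so $x$ is a local coordinate system. The form $H\,dx$ is closed and $H$ is symmetric, so $H$ is the Hessian of a function $S(x)$. The graph of $\nabla S$ has cubic form $\sum_i\lambda_i^{-1}\theta_i^3$, which is nonsingular, with principal directions $Y_1,\dots,Y_r$. By \eqref{hopf},
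\[
 \cH_{Y_i}(Y_j,Y_j,Y_j)=\frac{u_i^2}{\sigma\lambda_j^2}\ne0\qquad(j\ne i).
\]
So there are no umbilics, and $B=dF$ is a nonzero solution of \eqref{local}.

Now take the product of $\lfloor n/2\rfloor$ such immersions, all with $r=2$, except for one with $r=3$ if $n$ is odd. Its cubic form is a sum of $n$ independent cubes, and it has no umbilics. Each factor contributes an independent solution of \eqref{local}. Hence $\dim\cD(f)=\lfloor n/2\rfloor$.

The hypothesis on umbilics in Theorem~\ref{thm:bound} cannot be dropped. Indeed, Lemma~\ref{lem:inf} applies to the product of $n$ plane curves without inflections.

\subsection{Cubic forms with vanishing Hessian}

Let $r\ge5$ and $n=r+\binom r2$. In the variables $w_i$ and $y_{ij}=y_{ji}$, $1\le i<j\le r$, consider
\[
 c=\sum_{i<j}y_{ij}w_iw_j.
\]
The polars are spanned by the $n$ independent quadrics $w_iw_j$ and $\sum_{j\ne i}y_{ij}w_j$, so $c$ is concise. No polar contains the square of a variable. Hence there are no principal vectors, and $f_c$ has no umbilics.

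For the same reason, if $\nabla^5\rho$ has values in $\cJ(c)$, then every derivative of $\rho$ of order at least $5$ with a repeated variable vanishes. So $\rho$ is a polynomial of degree at most $n$. On the other hand, every squarefree monomial in the $w_i$ is such a $\rho$. Theorem~\ref{thm:rigid}(b) gives
\[
 \sum_{d=5}^r\binom rd\le\dim\cD(f_c)<\infty.
\]
For $r=7$ the left side is $29$, while $n/2=14$. As $r\to\infty$ it is asymptotic to $2^r$, where $r\sim\sqrt{2n}$. The Hessian of $c$ vanishes identically, because its $yy$-block is zero and has size greater than $n/2$. Thus regularity cannot be omitted from Proposition~\ref{prop:alg}(c), from the second assertion of Theorem~\ref{thm:rigid}(a), or from Theorem~\ref{thm:bound}.

\end{document}
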